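\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\btwo}{b_1^{(2)}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\FP}{\mathrm{FP}_2(\Q)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The profinite genus of products of Fuchsian groups]{Finite presentability and the profinite genus of products of Fuchsian and Seifert groups}
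\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any direct product of two or more profinitely rigid Fuchsian groups is profinitely rigid among finitely presented groups, while its genus among finitely generated groups is countably infinite and is accounted for by Grothendieck pairs. Any of the factors may be replaced by the fundamental group of a Seifert fibred space over it with non-zero Euler number. This extends a theorem of Bridson, Reid and Spitler to every Seifert fibred space over the ten orbifolds that they considered, and shows that their conjecture about $F_r\times F_r$ is equivalent to the profinite rigidity of $F_r$. We also prove that, among finitely presented groups, the profinite completion detects direct products of groups with positive first $\ell^2$-Betti number, and that every non-elementary hyperbolic group maps onto an infinite, finitely presented group with no non-trivial finite quotients and trivial second homology.
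\end{abstract}

\maketitle

\section{Introduction}

Whether a group can be recognised from its finite quotients depends on the class of groups with which it is compared. The \emph{genus} of a finitely generated, residually finite group $\G$ consists of the isomorphism classes of finitely generated, residually finite groups $\La$ whose profinite completion $\wh\La$ is isomorphic to $\wh\G$, and $\G$ is \emph{profinitely rigid} if its genus has one element. Bridson, Reid and Spitler \cite{BRS} discovered that for certain Seifert fibred spaces $M$ the group $\pi_1M\times\pi_1M$ has infinite genus and yet is the only finitely presented group in that genus. Their proof combines the arithmetic of particular triangle groups with a homological restriction on $M$. The following theorem shows that the profinite rigidity of the base can replace both. Here a Fuchsian group is a finitely generated, discrete, non-elementary subgroup of $\PSL(2,\R)$.

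\begin{theorem}\label{t:main}
Let $\D_1,\dots,\D_n$ be profinitely rigid Fuchsian groups, $n\ge2$. For each $i$, let $\G_i$ be either $\D_i$ or the fundamental group of a closed orientable Seifert fibred space with base orbifold $\HH^2/\D_i$ and non-zero Euler number. Then $D=\G_1\times\dots\times\G_n$ has the following properties.
\begin{enumerate}
\item If $\La$ is residually finite and finitely presented, or merely of type $\FP$, and $\wh\La\cong\wh D$, then $\La\cong D$.
\item The genus of $D$ is countably infinite.
\item Every group $\La$ in the genus of $D$ embeds in $D$ as a subdirect product, in such a way that the induced map $\wh\La\to\wh D$ is an isomorphism.
\item If $n=2$, the genus of $D$ consists precisely of the fibre products of pairs of epimorphisms $\G_1\to Q\leftarrow\G_2$ with $Q$ finitely presented, $\wh Q=1$ and $H_2(Q,\Z)=0$.
\end{enumerate}
\end{theorem}

By work of Bridson, McReynolds, Reid and Spitler (see \cite{BMRS} and \cite[Theorem 5.1]{BRS}), the following triangle groups are profinitely rigid:
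\begin{gather}
\D(3,3,4),\ \D(3,3,6),\ \D(2,5,5),\ \D(3,3,5),\ \D(4,4,4),\label{list1}\\
\D(2,3,8),\ \D(2,3,10),\ \D(2,3,12),\ \D(2,4,5),\ \D(2,4,8).\label{list2}
\end{gather}
Every Seifert fibred space over one of the corresponding orbifolds has non-zero Euler number \cite[Lemmas 4.5 and 4.6]{BRS}. Thus we obtain an unconditional statement.

\begin{corollary}\label{c:ten}
The conclusions of Theorem \ref{t:main} hold whenever each $\G_i$ is a triangle group from (\ref{list1}) or (\ref{list2}), or is the fundamental group of any Seifert fibred space over the orbifold of such a group.
\end{corollary}

In \cite{BRS}, properties (2) and (3), and (1) for finitely presented groups, are established for $D=\pi_1M\times\pi_1M$, where $M$ is any Seifert fibred space over one of the first three orbifolds in (\ref{list1}), or one of infinitely many over the other two. No example is obtained over the orbifolds in (\ref{list2}). Corollary \ref{c:ten} confirms the expectation, expressed in \cite[\S11]{BRS}, that every $M$ over all ten orbifolds has these properties.

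It is also conjectured in \cite{BRS} that $F_r\times F_r$ has these properties, where $F_r$ is free of rank $r\ge2$, with the warning that a proof would require more than the profinite rigidity of $F_r$. Theorem \ref{t:main} supplies the missing part, and its hypothesis cannot be weakened.

\begin{corollary}\label{c:iff}
Let $\D$ be a Fuchsian group, for example $F_r$ or a closed orientable surface group of genus at least $2$.
\begin{enumerate}
\item[(a)] $\D\times\D$ has properties (1)--(3) of Theorem \ref{t:main} if and only if $\D$ is profinitely rigid.
\item[(b)] $\D\times\D$ is profinitely rigid among finitely presented groups if and only if $\D$ is.
\end{enumerate}
\end{corollary}

So the conjecture about $F_r\times F_r$ is equivalent to a positive answer to Remeslennikov's question of whether $F_r$ is profinitely rigid. We do not answer that question.

These results come from three theorems in which no rigidity is assumed. The first takes over the role that Galois rigidity plays in \cite{BRS}.

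\begin{theorem}\label{t:proj}
Let $\La$ be a finitely generated, residually finite group, let $\D$ be a Fuchsian group, and let $\pi:\wh\La\to\wh\D$ be a continuous epimorphism whose kernel $K$ is topologically finitely generated. Then $\La\cap K$ is dense in $K$. Equivalently, the inclusion $\pi(\La)\hookrightarrow\wh\D$ induces an isomorphism $\wh{\pi(\La)}\cong\wh\D$.
\end{theorem}

The second says that, in the presence of a finiteness condition, a splitting of the profinite completion comes from a splitting of the group. We write $\btwo$ for the first $\ell^2$-Betti number.

\begin{theorem}\label{t:split}
Let $G_1,\dots,G_n$ be finitely presented, residually finite groups with $\btwo(G_i)>0$. If $\La$ is a residually finite group of type $\FP$ with $\wh\La\cong\wh G_1\times\dots\times\wh G_n$, then $\La=\La_1\times\dots\times\La_n$, where $\wh\La_i\cong\wh G_i$.
\end{theorem}

Products of free and surface groups are known to be profinitely rigid among finitely presented residually free groups, by Fruchter and Morales \cite{FM}, and products of orbisurface groups among K\"ahler groups, by Hughes, Llosa Isenrich, Py, Stover and Vidussi \cite{HLPSV}. Theorem \ref{t:split} places no such restriction on $\La$, but it identifies the factors only up to genus.

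The third theorem removes the obstacle described in \cite[\S11]{BRS}.

\begin{theorem}\label{t:quot}
Consider infinite, finitely presented groups $Q$ with $\wh Q=1$ and $H_2(Q,\Z)=0$.
\begin{enumerate}
\item Any two non-elementary hyperbolic groups have infinitely many non-isomorphic common quotients of this kind.
\item Every finitely presented acylindrically hyperbolic group has a quotient of this kind.
\end{enumerate}
\end{theorem}

Following an idea of Bass and Lubotzky \cite{BL}, such quotients were constructed in \cite{BRS}, and in Bridson and Reid \cite{BR}, for groups that map onto a finite-index subgroup of $[\G,\G]$, where $\G$ is (relatively) hyperbolic, or maps onto such a group, and $H_2(\G,\Z)=0$. Nyberg-Brodda \cite{NB} verified this condition for further $3$-orbifold groups. The case of an arbitrary hyperbolic group is raised in \cite{BR}, where it is open even after passage to a subgroup of finite index.

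We now describe the ideas in the proofs. For Theorem \ref{t:proj} (Section \ref{s:proj}), we compute the first $\ell^2$-Betti number of suitable virtually residually-$p$ quotients of $\La$ in two ways. We then count points on representation varieties to show that these quotients lose no information about $\pi(\La)$. This second step is modelled on Jaikin-Zapirain's work \cite{JZ} showing that groups in the genus of a free or surface group are residually-$p$. Section \ref{s:reduce} deduces part (3) of Theorem \ref{t:main}.

Section \ref{s:fp} uses cup products of $\ell^2$-cocycles to prove that certain subdirect products of type $\FP$ have finite index. This is an $\ell^2$ counterpart of theorems of Baumslag and Roseblade \cite{BaR} and Bridson and Howie \cite{BH} on free groups and limit groups, and it is in the spirit of Gaboriau's theorem on normal subgroups \cite{Gab}. It replaces the appeal to separability \cite{BW} in \cite{BRS}.

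For Theorem \ref{t:quot} (Section \ref{s:quot}) we do not try to control $H_2$ while adding relations. Instead we first embed the given group $G$ as a peripheral subgroup of a relatively hyperbolic group $B$, all of whose central extensions split over $G$, and then take quotients of $B$ onto which $G$ surjects. The construction of $B$ is a hands-on instance of relative strict hyperbolization, as developed by Charney and Davis \cite{CD}, Davis, Januszkiewicz and Weinberger \cite{DJW}, and Belegradek \cite{Bel}. In Section \ref{s:last} the method of Platonov and Tavgen \cite{PT} turns these quotients into Grothendieck pairs.

\section{Preliminaries}

Homomorphisms of profinite groups are continuous, and a bar denotes closure. We regard a residually finite group as a subgroup of its profinite completion. If $N$ is normal in $\La$, then $\wh{\La/N}=\wh\La/\ov N$. A group $\La$ has type $\FP$ if the trivial module $\Q$ has a free $\Q\La$-resolution that is finitely generated in degrees at most $2$. Finitely presented groups have this type, and groups of this type are finitely generated.

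\subsection{Subdirect products}

A subgroup of $G_1\times\dots\times G_n$ is \emph{subdirect} if it projects onto each factor.

\begin{lemma}\label{l:subdirect}
Let $G_1,\dots,G_n$ be finitely generated, residually finite groups, $n\ge2$, and let $\La<D=\prod G_i$ be a subdirect product such that $\wh\La\to\wh D$ is an isomorphism. Put $N_i=\La\cap G_i$.
\begin{enumerate}
\item $\wh G_i/\ov N_i$ is nilpotent.
\item If $\La$ projects onto $G_i\times G_j$ for all $i\ne j$, then $\La=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_j$ be the kernel of $\La\to G_j$. Its closure is $\prod_{l\ne j}\wh G_l$. If $x_j\in M_j$ for $j=2,\dots,n$, then the iterated commutator $[x_2,\dots,x_n]$ (which is $x_2$ if $n=2$) lies in $N_1$, and equals the commutator of the first coordinates of the $x_j$. Each of these coordinates ranges over a dense subgroup of $\wh G_1$, which proves (1) for $i=1$, and hence for all $i$ by symmetry. In case (2) they range over all of $G_1$, so $\La$ contains the term $\gamma_{n-1}(D)$ of the lower central series. A finitely generated nilpotent group has no proper subgroup that is dense in the profinite topology, so $\La=D$.
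\end{proof}

\subsection{Fuchsian groups and Seifert fibred spaces}\label{ss:sfs}

A Fuchsian group $\D$ is a non-elementary hyperbolic group with $\btwo(\D)=-\chi(\D)>0$. The centraliser of each non-trivial element is cyclic, and each non-trivial normal subgroup is non-abelian. There is a subgroup of finite index in $\D$ that is a non-abelian free group or a closed orientable surface group.

If $\G$ is the fundamental group of a closed orientable Seifert fibred space with base $\HH^2/\D$, then $Z(\G)\cong\Z$ and $\G/Z(\G)=\D$. If the Euler number is non-zero, the standard presentation \cite[\S4.1]{BRS} shows that $Z(\G)$ has finite image in $H_1(\G,\Z)$. We use the following facts, for which references and proofs are given in \cite[\S\S2.2, 2.3, 4.2, 4.3]{BRS}.

\begin{enumerate}
\item[(S1)] The groups $\D$ and $\G$ are good in the sense of Serre. In particular, each of their cohomology classes of positive degree with finite coefficients vanishes on a subgroup of finite index, and $\wh\G$ is torsion-free.
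\item[(S2)] If $1\to A\to E\to\D\to1$ is a central extension with $A$ finitely generated, then $E$ is residually finite and $1\to\wh A\to\wh E\to\wh\D\to1$ is exact.
\item[(S3)] A torsion-free central extension of a cocompact Fuchsian group by $\Z$ is the fundamental group of a closed Seifert fibred space.
\item[(S4)] (Wilkes \cite{Wil}.) If the Euler number is non-zero and $E$ is the fundamental group of a compact $3$-manifold with $\wh E\cong\wh\G$, then $E\cong\G$.
\end{enumerate}

\subsection{The first $\ell^2$-Betti number}

We write $b_1(G)=\dim H_1(G,\Q)$. A \emph{chain} in $G$ is a descending sequence of normal subgroups of finite index. Let $G$ be finitely generated.

\begin{enumerate}
\item[(L1)] If $H<G$ has finite index, then $\btwo(H)=[G:H]\,\btwo(G)$. If $G$ is amenable, or has an infinite amenable normal subgroup, then $\btwo(G)=0$. See \cite[Theorems 6.54 and 7.2]{Luck}.
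\item[(L2)] If $(G_k)$ is a chain with trivial intersection, then
\[\btwo(G)\ge\limsup_k\, b_1(G_k)/[G:G_k]\]
by \cite[Theorem 1.1]{LO}. If $G$ is finitely presented, the sequence converges to $\btwo(G)$, by L\"uck's approximation theorem.
\item[(L3)] If $G$ is residually-$p$, then $\btwo(G)\le\dim H_1(G,\F_p)$, by \cite[Theorem 1.6]{EL}.
\item[(L4)] If $G$ has type $\FP$ and $(G_k)$ is any chain, then $b_1(G_k)/[G:G_k]$ converges to a limit that depends only on $N=\bigcap G_k$.
\end{enumerate}

For (L4), take a resolution of $\Q$ as in the definition of $\FP$ and tensor it with $\Q[G/N]$. The first two boundary maps become finite matrices over $\Q[G/N]$, and by L\"uck's theorem \cite[Theorem 13.3, Lemma 13.4]{Luck} their normalised ranks over the groups $G/G_k$ converge to their von Neumann ranks over $G/N$. Compare \cite[Theorem 3.1]{EL}.

\section{Maps onto profinite Fuchsian groups: proof of Theorem \ref{t:proj}}\label{s:proj}

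Replacing $\D$ by a torsion-free subgroup $\Sigma$ of finite index, and $\La$ by $\La\cap\pi^{-1}(\wh\Sigma)$, changes neither $K$ nor $\La\cap K$. So throughout this section $\pi:\wh\La\to\wh\Sigma$ is an epimorphism with topologically finitely generated kernel $K$, where $\Sigma$ is a non-abelian free group or a closed orientable surface group of genus $g\ge2$. Put $\kappa=-\chi(\Sigma)>0$. An open subgroup $V<\wh\Sigma$ has abelianisation $\wh\Z^{b(V)}$, where
\begin{equation}\label{e:bV}
\kappa[\wh\Sigma:V]\le b(V)\le\kappa[\wh\Sigma:V]+2.
\end{equation}

Fix a prime $p$. For an open normal subgroup $U<\wh\Sigma$, let $O^p(U)$ be the kernel of the map from $U$ to its maximal pro-$p$ quotient. This is a closed normal subgroup of $\wh\Sigma$. Define
\[M_U=\La\cap\pi^{-1}(O^p(U)).\]
We shall prove that the closure of each $M_U$ contains $K$, and then that $M_{\wh\Sigma}=\La\cap K$. Together these statements prove Theorem \ref{t:proj}.

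\subsection{Virtually residually-$p$ quotients}

\begin{lemma}\label{l:step1}
$K\subset\ov{M}_U$ for every open normal subgroup $U<\wh\Sigma$.
\end{lemma}

\begin{proof}
The group $H=\La/M_U$ is a finitely generated dense subgroup of $\wh\Sigma/O^p(U)$. Choose open normal subgroups $U=U_0>U_1>\cdots$ of $\wh\Sigma$ with intersection $O^p(U)$. Their indices tend to infinity because $U$ maps onto $\Z_p$. As $U/U_k$ is a $p$-group, $O^p(U_k)$ contains $O^p(U)$, so $U_k/O^p(U)$ maps onto $\Z_p^{b(U_k)}$. Its dense subgroup $H_k=H\cap(U_k/O^p(U))$ therefore has $b_1(H_k)\ge b(U_k)$. Since $[H:H_k]=[\wh\Sigma:U_k]$, we deduce from (\ref{e:bV}) and (L2) that $\btwo(H)\ge\kappa$.

Suppose that $K\not\subset\ov M_U$. Then some open normal subgroup $W<\wh\La$ contains $M_U$ but not $K$. Put
\[t=[K:K\cap W]\ge2,\qquad W_k=W\cap\pi^{-1}(U_k),\qquad V_k=\pi(W_k).\]
The kernel of $W_k\to V_k$ is $K\cap W$, which is open in $K$ and so is topologically generated by a finite number $s$ of elements. The group $J_k=(\La\cap W_k)/M_U$ has index $t[\wh\Sigma:V_k]$ in $H$. It is residually-$p$, because it lies in $U/O^p(U)$. By (L1), (L3) and (\ref{e:bV}),
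\[
t[\wh\Sigma:V_k]\,\kappa\le\btwo(J_k)\le\dim H_1(J_k,\F_p)\le\dim\Hom(W_k,\F_p)\le\kappa[\wh\Sigma:V_k]+2+s.
\]
As $V_k\subset U_k$, the index $[\wh\Sigma:V_k]$ tends to infinity. This contradicts $t\ge2$.
\end{proof}

\subsection{Counting representations}

Fix $m\ge2$. For a finitely generated group $G$, let $X_G$ be the affine scheme of finite type over $\F_p$ whose $R$-points are $\Hom(G,\SL(m,R))$. Put $d=(\kappa+1)(m^2-1)$.

\begin{lemma}\label{l:count}
$X_\Sigma$ has dimension at least $d$ at each closed point, and $|X_\Sigma(\F_q)|=(1+o(1))q^d$ as $q\to\infty$ through powers of $p$.
\end{lemma}

\begin{proof}
If $\Sigma$ is free, then $X_\Sigma=\SL_m^{\kappa+1}$. Otherwise $\kappa+1=2g-1$ and $X_\Sigma$ is a fibre of a morphism $\SL_m^{2g}\to\SL_m$, which gives the bound on dimension. The Frobenius formula gives
\[|X_\Sigma(\F_q)|=|\SL(m,q)|^{2g-1}\sum_\chi\chi(1)^{2-2g},\]
where $\chi$ runs over the irreducible complex characters of $\SL(m,q)$. Liebeck and Shalev \cite[Theorem 1.1]{LS} proved that $\sum_\chi\chi(1)^{-x}\to1$ as $q\to\infty$ for each fixed $x>2/m$.
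\end{proof}

\begin{lemma}\label{l:step2}
$M_{\wh\Sigma}=\La\cap K$.
\end{lemma}

\begin{proof}
Clearly $\La\cap K\subset M_{\wh\Sigma}$. Suppose that $\lambda\in M_{\wh\Sigma}$ has $\pi(\lambda)\ne1$. Choose an open normal subgroup $U<\wh\Sigma$ that does not contain $\pi(\lambda)$. For a suitable $m\ge2$ there is a representation $\rho_1:\wh\Sigma\to\SL(m,\F_p)$ with kernel $U$. Let $\rho_0$ be the trivial representation of the same degree.

Put $H=\La/M_U$. By Lemma \ref{l:step1}, the quotient map $\wh\Sigma\to\wh\Sigma/O^p(U)$ factors as a composition of epimorphisms
\[\wh\Sigma=\wh\La/K\longrightarrow\wh H\longrightarrow\wh\Sigma/O^p(U).\]
So for every finite $\F_p$-algebra $R$ we have natural inclusions
\begin{equation}\label{e:incl}
\Hom(\wh\Sigma/O^p(U),\SL(m,R))\subset X_H(R)\subset X_\Sigma(R).
\end{equation}
In particular, $\rho_0$ and $\rho_1$ are $\F_p$-points of both $X_H$ and $X_\Sigma$.

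Let $R$ be a finite local $\F_p$-algebra with residue field $\F_p$. The kernel of $\SL(m,R)\to\SL(m,\F_p)$ is a $p$-group, so every lift $\wh\Sigma\to\SL(m,R)$ of $\rho_j$ kills $O^p(U)$. By (\ref{e:incl}), the lifts of $\rho_j$ in $X_H(R)$ are the same as those in $X_\Sigma(R)$. This functor of lifts determines the completed local ring, so the completed local rings of $X_H$ and $X_\Sigma$ at $\rho_j$ are isomorphic. Hence, over $\ov\F_p$, there is an irreducible component $Y_j$ of $X_H$ through $\rho_j$ with $\dim Y_j\ge d$.

Every such lift of $\rho_0$ has a $p$-group as its image, and therefore kills $\lambda$. So the entries of $\rho(\lambda)-I$, regarded as regular functions of $\rho\in X_H$, vanish in the completed local ring at $\rho_0$. They therefore vanish on a neighbourhood of $\rho_0$, and hence on $Y_0$. They do not all vanish at $\rho_1$, so $Y_0\ne Y_1$.

Both components are defined over some finite field $\F_{q_0}$. The Lang--Weil estimates \cite{LW} give $|X_H(\F_q)|\ge(2-o(1))q^d$ as $q\to\infty$ through powers of $q_0$. This contradicts (\ref{e:incl}) and Lemma \ref{l:count}.
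\end{proof}

\section{Reduction to Grothendieck pairs: proof of Theorem \ref{t:main}(3)}\label{s:reduce}

We use the notation of Theorem \ref{t:main}. Let $\La$ be finitely generated and residually finite, and fix an identification $\wh\La=\wh\G_1\times\dots\times\wh\G_n$. Let $T_i$ be the kernel of $\wh\G_i\to\wh\D_i$. It is trivial if $\G_i=\D_i$, and otherwise it is a central copy of $\wh\Z$. In both cases the hypothesis on Euler numbers gives:
\begin{equation}\label{e:T}
\text{every map from $\wh\G_i$ to a torsion-free abelian profinite group kills $T_i$.}
\end{equation}

Let $\La_i<\wh\G_i$ and $L_i<\wh\D_i$ be the images of $\La$. Theorem \ref{t:proj} applies to the projection $\wh\La\to\wh\D_i$ and identifies $\wh L_i$ with $\wh\D_i$. Since $\D_i$ is profinitely rigid, $L_i\cong\D_i$. If every $\G_i$ is Fuchsian, then $\La\hookrightarrow\prod L_i$ is the embedding that we want. In general the centre of $\La_i$ may be too big, and we have to pass to a quotient.

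\begin{lemma}\label{l:centre}
The map $\La\to L_i$ factors through an epimorphism $\La\to E_i$, where $E_i$ is a central extension of $L_i$ by a group $A_i$ that is trivial or infinite cyclic, and the induced map $\psi_i:\wh\La\to\wh E_i$ sends $T_i$ isomorphically onto $\wh A_i$.
\end{lemma}

\begin{proof}
If $\G_i=\D_i$, take $E_i=L_i$. Otherwise, consider the central subgroup $Z=\La_i\cap T_i$. It is torsion-free. It is finitely generated, because it is central, $\La_i$ is finitely generated and $\La_i/Z=L_i$ is finitely presented. Let $\Phi$ be the maximal torsion-free quotient of $H_1(\La_i,\Z)$ and let $A_i$ be the kernel of $Z\to\Phi$. Then $Z=A_i\oplus C$, where $C$ injects into $\Phi$. The exact sequence
\[H_2(L_i,\Q)\to Z\otimes\Q\to H_1(\La_i,\Q)\]
shows that $A_i$ has rank at most $1$, since $H_2(\D_i,\Q)\cong\Q$. Put $E_i=\La_i/C$.

The projection $\wh\La\to\wh\G_i$ factors through $\wh\La_i$, so we have maps $\iota:\wh\G_i\to\wh\La_i$ and $\sigma:\wh\La_i\to\wh\G_i$ with $\sigma\iota=\mathrm{id}$. By (S2), the kernel of $\wh\La_i\to\wh L_i=\wh\D_i$ is $\wh A_i\oplus\wh C$. This kernel contains $\iota(T_i)$ and is mapped into $T_i$ by $\sigma$. The map $\wh\La_i\to\wh\Phi$ kills $\wh A_i$, is injective on $\wh C$, and kills $\iota(T_i)$ by (\ref{e:T}). Hence $\iota(T_i)\subset\wh A_i$. It follows that $\sigma$ maps the procyclic group $\wh A_i$ onto $T_i\cong\wh\Z$, necessarily isomorphically. So $\iota(T_i)=\wh A_i$, and the lemma follows because $\wh E_i=\wh\La_i/\wh C$.
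\end{proof}

By (S2) we have exact sequences $1\to\wh A_i\to\wh E_i\to\wh\D_i\to1$, and the composition of $\psi_i$ with $\wh E_i\to\wh\D_i$ is the coordinate projection. Two things follow.

First, $\psi_i$ restricts to an isomorphism $\wh\G_i\to\wh E_i$, by the five lemma. If $\G_i\ne\D_i$, then $E_i$ is torsion-free by (S1) and (S2), so $E_i\cong\G_i$ by (S3) and (S4). Thus $E_i\cong\G_i$ in all cases.

Secondly, if $j\ne i$ then $\psi_i(\wh\G_j)\subset\wh A_i$, so $\psi_i(T_j)=1$ by (\ref{e:T}). The map $(\psi_1,\dots,\psi_n):\wh\La\to\prod\wh E_i$ therefore sends $\prod T_i$ isomorphically onto $\prod\wh A_i$. It induces the identity on $\prod\wh\D_i$, so it is an isomorphism.

Hence $\La\to\prod E_i\cong D$ has subdirect image and induces an isomorphism of profinite completions. It is injective because $\La$ is residually finite. This proves Theorem \ref{t:main}(3). \qed

\section{Groups of type $\FP$: proofs of Theorems \ref{t:main}(1) and \ref{t:split}}\label{s:fp}

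\subsection{Restricting $\ell^2$-cocycles}

Let $G$ be a finitely generated group, acting on $\ell^2G$ by $(gf)(x)=f(g^{-1}x)$. A $1$-cocycle $c:G\to\ell^2G$ is determined by its values on a finite generating set, so the cocycles form a closed subspace of a finite power of $\ell^2G$, invariant under right translation. Let $\cH_G$ be the orthogonal complement of the coboundaries in this subspace. It is a Hilbert $G$-module of von Neumann dimension $\btwo(G)$; see \cite{PeT}, for example. Each evaluation map $e_g:\cH_G\to\ell^2G$, $c\mapsto c(g)$, is bounded and commutes with right translation.

For $N<G$, an \emph{$N$-cycle} is a family $z=(z_u)_{u\in N}$ of vectors in $\ell^2N\subset\ell^2G$, all but finitely many of them zero, such that $\sum_u(u^{-1}-1)z_u=0$. It defines a bounded functional $\ell_z(c)=\sum_u\langle c(u),z_u\rangle$ on $\cH_G$.

\begin{lemma}\label{l:separate}
If $N$ is a non-amenable normal subgroup of $G$, then the functionals $\ell_z$ separate the points of $\cH_G$.
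\end{lemma}

\begin{proof}
By non-amenability there are a finite set $S\subset N$ and a constant $C$ such that
\begin{equation}\label{e:gap}
\|f\|^2\le C\sum_{s\in S}\|sf-f\|^2
\end{equation}
for all $f\in\ell^2N$, and hence for all $f\in\ell^2(Ng)$ and all $g\in G$.

Suppose that $c\in\cH_G$ is killed by every $\ell_z$. If $S\subset S'\subset N$ with $S'$ finite, then by (\ref{e:gap}) the operator $f\mapsto(uf-f)_{u\in S'}$ on $\ell^2N$ is injective with closed range. That range is the orthogonal complement of the $N$-cycles supported on $S'$. So there is a unique $f\in\ell^2N$ with $c(u)|_N=uf-f$ for all $u\in S'$. By uniqueness $f$ does not depend on $S'$, so this equation holds for all $u\in N$.

The function $h(x)=c(x^{-1})(1)$ on $G$ satisfies $c(g)=gh-h$ for all $g\in G$. Thus $h|_N-f$ is $N$-invariant, hence constant. After subtracting a constant from $h$, we may assume that $h|_N\in\ell^2N$. Since $gh-h\in\ell^2G$, it follows that $h$ is square-summable on every coset $g^{-1}N=Ng^{-1}$. Applying (\ref{e:gap}) on each coset and summing, we get $\|h\|^2\le C\sum_{s\in S}\|c(s)\|^2<\infty$. So $c$ is a coboundary, and therefore $c=0$.
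\end{proof}

\subsection{A criterion for finite index}

\begin{proposition}\label{p:index}
For $i=1,2$, let $G_i$ be a finitely generated group with $\btwo(G_i)>0$ and let $N_i<G_i$ be an infinite normal subgroup. Let $\La$ be a group of type $\FP$ and let $\phi:\La\to G_1\times G_2$ be a homomorphism. Suppose that $N_1\times1$ and $1\times N_2$ are the images of two subgroups $\wt N_1,\wt N_2<\La$ that commute with each other. Then $P=\phi(\La)$ has finite index in $G_1\times G_2$.
\end{proposition}

\begin{proof}
Put $G=G_1\times G_2$. The Hilbert tensor product $\cH=\cH_{G_1}\otimes\cH_{G_2}$ is a Hilbert $G$-module of dimension $\btwo(G_1)\btwo(G_2)$. As a Hilbert $P$-module it has dimension
\[\dim_P\cH=[G:P]\,\btwo(G_1)\,\btwo(G_2)\in(0,\infty].\]
We shall prove that this is finite.

Let $\La$ act on $\ell^2P$ on the left through $\phi$. Let $r:\ell^2G_1\otimes\ell^2G_2=\ell^2G\to\ell^2P$ be restriction of functions, which commutes with both left and right translation by $P$. For $\xi\in\cH$ and $x,y\in\La$, with $\phi(x)=(x_1,x_2)$ and $\phi(y)=(y_1,y_2)$, define
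\[\Theta_\xi(x,y)=r\big((e_{x_1}\otimes x_2e_{y_2})\,\xi\big)\in\ell^2P.\]
For fixed $x,y$ this is a bounded linear function of $\xi$ that commutes with right translation by $P$. If $\xi=c_1\otimes c_2$, then $\Theta_\xi$ is the image under $r$ of the cup product of the pull-backs of $c_1$ and $c_2$. By continuity, $\Theta_\xi$ is a $2$-cocycle on $\La$ for every $\xi$.

We claim that if $\Theta_\xi$ is a coboundary, say $\Theta_\xi=\delta\beta$, then $\xi=0$. For $u\in N_1$ and $v\in N_2$ choose preimages $\tilde u\in\wt N_1$ and $\tilde v\in\wt N_2$. These commute, and $\Theta_\xi(\tilde v,\tilde u)=0$ because $e_1=0$. Hence
\[
r\big((e_u\otimes e_v)\xi\big)=\delta\beta(\tilde u,\tilde v)-\delta\beta(\tilde v,\tilde u)=(u-1)\beta(\tilde v)-(v-1)\beta(\tilde u).
\]
Let $z$ be an $N_1$-cycle and $w$ an $N_2$-cycle. Take the inner product of this equation with $z_u\otimes w_v\in\ell^2(N_1\times N_2)\subset\ell^2P$ and sum over $u$ and $v$. The right-hand side gives $0$, by the cycle conditions, and the left-hand side gives $(\ell_z\otimes\ell_w)(\xi)$. The groups $N_i$ are non-amenable by (L1), so Lemma \ref{l:separate} implies that the functionals $\ell_z\otimes\ell_w$ separate the points of $\cH$. This proves the claim.

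Now take a free $\Q\La$-resolution $F_*$ of $\Q$ in which $F_2$ has finite rank $m$, and a chain map from $F_*$ to the bar resolution lifting the identity of $\Q$. Pulling back $\Theta_\xi$ defines a linear map
\[\cH\to\Hom_{\Q\La}(F_2,\ell^2P)=(\ell^2P)^m.\]
Each coordinate is a finite linear combination of left translates of maps $\xi\mapsto\Theta_\xi(x,y)$, so this map is bounded and commutes with right translation by $P$. The image of $\xi$ represents the cohomology class of $\Theta_\xi$, so the map is injective by the claim. Therefore $\dim_P\cH\le m$.
\end{proof}

\begin{corollary}\label{c:nopairs}
Let $G_1,\dots,G_n$ be finitely generated, residually finite groups, $n\ge2$, with central subgroups $Z_i$ such that $\btwo(G_i/Z_i)>0$. Let $\La<\prod G_i$ be a subdirect product whose inclusion induces an isomorphism of profinite completions. If $\La$ has type $\FP$, then $\La=\prod G_i$.
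\end{corollary}

\begin{proof}
The subgroup $N_i=\La\cap G_i$ is normal in $G_i$. If its image in $G_i/Z_i$ were finite, then $\ov N_i$ would be virtually abelian. By Lemma \ref{l:subdirect}(1), $G_i$ would then be amenable, contradicting (L1).

So for $i\ne j$, Proposition \ref{p:index} applies to $\La\to G_i/Z_i\times G_j/Z_j$. The image has finite index and is dense in the profinite topology, so this map is onto. As $Z_i\times Z_j$ is central, the image of $\La$ in $G_i\times G_j$ contains the commutator subgroup. Being dense, it is the whole group. Now apply Lemma \ref{l:subdirect}(2).
\end{proof}

Theorem \ref{t:main}(1) follows from Theorem \ref{t:main}(3) and Corollary \ref{c:nopairs}, with $G_i=\G_i$ and $Z_i=Z(\G_i)$.

\subsection{Proof of Theorem \ref{t:split}}

For groups of type $\FP$, Theorem \ref{t:proj} holds with much more general targets.

\begin{lemma}\label{l:fp-proj}
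Let $\La$ be a residually finite group of type $\FP$ and let $G$ be a finitely presented, residually finite group with $\btwo(G)>0$. If $\pi:\wh\La\to\wh G$ is an epimorphism with topologically finitely generated kernel $K$, then $N=\La\cap K$ is dense in $K$.
\end{lemma}

\begin{proof}
Let $(U_k)$ be a descending sequence of open normal subgroups of $\wh G$ with trivial intersection. Let $W<\wh\La$ be an open normal subgroup containing $N$, and put $t=[K:K\cap W]$. For large $k$, the group $W_k=W\cap\pi^{-1}(U_k)$ maps onto $U_k$ with kernel $K\cap W$. This kernel is topologically finitely generated and does not depend on $k$. So
\[b_1(\La\cap W_k)=b_1(G\cap U_k)+O(1),\qquad[\La:\La\cap W_k]=t\,[\wh G:U_k].\]
By (L2), the ratio of these quantities tends to $\btwo(G)/t$. The chain $(\La\cap W_k)$ has intersection $N$, so by (L4) the limit does not depend on $W$. Comparing with $W=\wh\La$ gives $t=1$. Thus every open normal subgroup that contains $N$ contains $K$.
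\end{proof}

To prove Theorem \ref{t:split} we may assume that $n\ge2$. Identify $\wh\La$ with $\prod\wh G_i$ and let $\La_i$ be the projection of $\La$ to $\wh G_i$. By Lemma \ref{l:fp-proj}, $\wh\La_i=\wh G_i$. So the subdirect product $\La<\prod\La_i$ induces an isomorphism of profinite completions. Corresponding subgroups of finite index in $\La_i$ and $G_i$ have the same first Betti number, so (L2) gives $\btwo(\La_i)\ge\btwo(G_i)>0$. By Corollary \ref{c:nopairs}, $\La=\prod\La_i$. \qed

\section{Quotients with trivial second homology: proof of Theorem \ref{t:quot}}\label{s:quot}

\subsection{Killing second cohomology}

\begin{proposition}\label{p:cone}
Every finitely presented group $G$ embeds in a finitely presented group $B$ such that
\begin{enumerate}
\item $B$ is hyperbolic relative to $G$;
\item restriction $H^2(B,A)\to H^2(G,A)$ is zero for every trivial module $A$.
\end{enumerate}
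\end{proposition}

\begin{proof}
We build a cone on a $2$-complex for $G$, using hyperbolic manifolds in place of cells. Let $T$ be a torus with an open disc removed. Let $W$ be a compact orientable hyperbolic $3$-manifold whose boundary is a connected, totally geodesic surface of genus $3$; see \cite{FMP} for examples. For each of $T$ and $W$, the fundamental group is hyperbolic and that of the boundary is a malnormal quasiconvex subgroup. So the former is hyperbolic relative to the latter \cite[Theorem 7.11]{Bow}.

Let $X$ be a finite connected simplicial complex of dimension at most $2$ with $\pi_1X=G$. We define $X\subset Y_1\subset Y_2\subset Y_3$ as follows.
\begin{itemize}
\item $Y_1$ is obtained by adding a vertex $o$ and an edge $ov$ for each vertex $v$ of $X$.
\item For each edge $e=vw$ of $X$, let $C_e\subset Y_1$ be the circle $ov\cup vw\cup wo$. To form $Y_2$, attach a copy $T_e$ of $T$ by a homeomorphism $\partial T_e\to C_e$, for each $e$.
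\item For each $2$-simplex $\tau$ of $X$, with edges $e,e',e''$, let $S_\tau=\tau\cup T_e\cup T_{e'}\cup T_{e''}$. This is the boundary of a tetrahedron with three faces replaced by copies of $T$, so it is a closed orientable surface of genus $3$. To form $Y_3$, attach a copy $W_\tau$ of $W$ by a homeomorphism $\partial W_\tau\to S_\tau$, for each $\tau$.
\end{itemize}
Put $B=\pi_1Y_3$.

We first check that the attaching maps are $\pi_1$-injective. For each simplex $\sigma$ of $X$ there is a simplicial retraction $r:X\to\sigma$, since any map from the vertices of $X$ to those of $\sigma$ extends linearly. Extend $r$ to $Y_1$ by sending $ov$ to the edge $o\,r(v)$. For $\sigma=e$ this retracts $Y_1$ onto $C_e$. For $\sigma=\tau$ we extend $r$ over each $T_e$. If $r(e)$ is an edge, then $r$ maps $C_e$ homeomorphically onto $C_{r(e)}$, and this extends to a homeomorphism $T_e\to T_{r(e)}$, which we take to be the identity if $e\subset\tau$. If $r(e)$ is a vertex, then $r$ maps $C_e$ into an arc, and this extends to a map from $T_e$ into the arc. Thus $Y_2$ retracts onto $S_\tau$.

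The group $\pi_1Y_1$ is the free product of $G$ and a free group, so it is hyperbolic relative to $G$. Attach the $T_e$ and then the $W_\tau$, one at a time. By the preceding paragraph and induction, each step replaces the current fundamental group $B'$ by an amalgamated free product $B'*_CJ$, where $J$ is $\pi_1T$ or $\pi_1W$ and $C$ is the boundary subgroup, which embeds in $B'$. By Dahmani's combination theorem \cite[Theorem 0.1(2)]{Dah}, such an amalgam is hyperbolic relative to $B'$. Relative hyperbolicity is transitive \cite[Corollary 1.14]{DS}, so (1) holds.

For (2), order the vertices of $X$ and regard its simplices as singular simplices. For each edge $e=[v,w]$, choose a singular $2$-chain $t_{vw}$ in $T_e$ with
\[\partial t_{vw}=[v,w]-[o,w]+[o,v].\]
For $\tau=[u,v,w]$, the chain $\tau-t_{vw}+t_{uw}-t_{uv}$ is a cycle in $S_\tau$. It bounds in $W_\tau$, because $W$ is orientable with connected boundary. So every singular $2$-cocycle $a$ on $Y_3$ with values in $A$ satisfies
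\[a(\tau)=a(t_{vw})-a(t_{uw})+a(t_{uv}).\]
That is, on $X$ it is the coboundary of the simplicial cochain $[v,w]\mapsto a(t_{vw})$. Hence $H^2(Y_3,A)\to H^2(X,A)$ is zero. Since $H^2(G,A)\to H^2(X,A)$ is injective, (2) follows.
\end{proof}

\subsection{Lifting to universal central extensions}

If $Q$ is finitely presented and $\wh Q=1$, then $Q$ is perfect, and its universal central extension $\wt Q$ is finitely presented, has no non-trivial finite quotients, and has $H_2(\wt Q,\Z)=0$; see \cite[Lemma 8.3]{BRS}.

\begin{lemma}\label{l:lift}
Let $G<B$ be as in Proposition \ref{p:cone} and let $f:B\to Q$ be a homomorphism to a perfect group. If $H<G$ and $f(H)=Q$, then $H$ maps onto $\wt Q$.
\end{lemma}

\begin{proof}
The class of the extension $\wt Q\to Q$ pulls back to a class on $B$, which vanishes on $G$. So $f|_G$ lifts to a homomorphism $G\to\wt Q$. The image of $H$ generates $\wt Q$ modulo its centre, so it contains $[\wt Q,\wt Q]=\wt Q$.
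\end{proof}

Let $G<B$ be as in Proposition \ref{p:cone}, with $G$ infinite. Peripheral subgroups are almost malnormal \cite[Proposition 2.36]{Os1}, so an element of $B$ that centralises an infinite subgroup of $G$ lies in $G$. Each element of a finite subgroup normalised by $H$ centralises a subgroup of finite index in $H$. Consequently:
\begin{equation}\label{e:finite}
\text{a finite subgroup of $B$ normalised by an infinite subgroup of $G$ lies in $G$.}
\end{equation}

\subsection{Proof of Theorem \ref{t:quot}(1)}

We quote two results.

The first is due to Olshanskii \cite[Theorems 1 and 2]{Ol}. Let $G_1,G_2$ be non-elementary subgroups of a hyperbolic group $B$, neither of which normalises a non-trivial finite subgroup. Then there is an epimorphism from $B$ to a non-elementary hyperbolic group that is surjective on each $G_i$.

The second is \cite[Theorem 8.6]{BRS}. Every non-elementary hyperbolic group maps onto infinitely many non-isomorphic, finitely presented groups $Q_k$ with $\wh Q_k=1$ and trivial centre.

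Now let $G_1$ and $G_2$ be non-elementary hyperbolic groups. After factoring out their maximal finite normal subgroups, we may assume that they have no non-trivial finite normal subgroups. Apply Proposition \ref{p:cone} to $G=G_1*G_2$. The group $B$ is hyperbolic, since it is hyperbolic relative to a hyperbolic group \cite[Corollary 2.41]{Os1}. A finite subgroup of $B$ normalised by $G_i$ lies in $G$, by (\ref{e:finite}). It then lies in $G_i$, because free factors are malnormal, and so it is trivial.

Olshanskii's theorem gives a non-elementary hyperbolic quotient $\ov B$ of $B$ onto which both $G_i$ surject. Let $Q_k$ be non-trivial quotients of $\ov B$ as in the second result; they are necessarily infinite. By Lemma \ref{l:lift}, both $G_i$ map onto each $\wt Q_k$. The groups $\wt Q_k$ are pairwise non-isomorphic, because $\wt Q_k/Z(\wt Q_k)\cong Q_k$. \qed

\subsection{Proof of Theorem \ref{t:quot}(2)}

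Let $G$ be finitely presented and acylindrically hyperbolic. We may assume that $G$ has no non-trivial finite normal subgroup \cite[Lemma 5.10]{Hull}. Take $B$ from Proposition \ref{p:cone}.

By \cite[Theorems 1.2 and 1.4]{Os2}, $G$ has an infinite, virtually cyclic, hyperbolically embedded subgroup $E$. As $G$ is hyperbolically embedded in $B$, so is $E$ \cite[Propositions 4.28 and 4.35]{DGO}. By \cite[Theorem 1.4]{Os2}, $B$ acts acylindrically on a hyperbolic Cayley graph on which an element of $E$ is loxodromic. Since $G$ is not virtually cyclic, its action is non-elementary \cite[Theorem 1.1]{Os2}. By (\ref{e:finite}), $G$ normalises no non-trivial finite subgroup of $B$. These conditions say that $G$ is a suitable subgroup in the sense of Hull, and \cite[Theorem 1.5]{Hull} then provides an acylindrically hyperbolic quotient $\ov B$ of $B$ onto which $G$ surjects.

Let $J$ be the free product of two copies of Higman's infinite, finitely presented group with no non-trivial finite quotients. Any two finitely generated acylindrically hyperbolic groups have an infinite common quotient \cite[Corollary 1.6]{Hull}; let $R$ be one for $\ov B$ and $J$. The resulting map $B*J\to R$ is surjective on both $G$ and $J$. So in $R$, each member of a finite generating set of $B*J$ is equal to an element of $G$ and to an element of $J$. Let $Q$ be the quotient of $B*J$ by these finitely many relations. Then $Q$ is finitely presented, and it is infinite because it maps onto $R$. It is a quotient of $J$, so $\wh Q=1$. Finally, $G\to B\to Q$ is onto, so $G$ maps onto $\wt Q$ by Lemma \ref{l:lift}. \qed

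\section{Constructing Grothendieck pairs: the end of the proof}\label{s:last}

\subsection{Fibre products}

Part (1) of the next proposition is the criterion of Platonov and Tavgen \cite{PT}, as developed in \cite{BL} and \cite{BG}. We include a proof, since we need it for two different epimorphisms.

\begin{proposition}\label{p:PT}
Let $G_1,G_2$ be finitely presented groups, let $f_i:G_i\to Q$ be epimorphisms, and let $P=\{(x,y)\mid f_1(x)=f_2(y)\}<G_1\times G_2$.
\begin{enumerate}
\item If $Q$ is finitely presented, $\wh Q=1$ and $H_2(Q,\Z)=0$, then $P$ is finitely generated and $\wh P\to\wh G_1\times\wh G_2$ is an isomorphism.
\item The converse holds if $G_1$ and $G_2$ are good.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_i=\ker f_i$.

(1) The group $P$ is generated by finitely many normal generators of $N_1$ in $G_1$, together with a finite subset of $P$ whose projections generate $G_1$ and $G_2$. Since $\wh Q=1$, the subgroup $N_1\times N_2<P$ is dense in $\wh G_1\times\wh G_2$. It remains to show that each normal subgroup $P_0<P$ of finite index contains $P\cap(G_1'\times G_2')$ for some subgroups $G_i'<G_i$ of finite index.

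The subgroup $K_i=N_i\cap P_0$ is normal in $G_i$, and $N_i/K_i$ is finite. The centraliser of $N_i/K_i$ in $G_i/K_i$ has finite index, so it maps onto $Q$, with finite central kernel. This extension splits because $H_1(Q,\Z)=H_2(Q,\Z)=0$. Thus there is a subgroup $G_i'<G_i$ of finite index that maps onto $Q$ with kernel $K_i$. For $P'=P\cap(G_1'\times G_2')$ we have $P'/(K_1\times K_2)\cong Q$. This group has no non-trivial finite quotients, so $P'\subset P_0$.

(2) As $P$ is finitely generated and $P/N_1\cong G_2$ is finitely presented, $N_1$ is the normal closure of a finite set in $P$, and hence in $G_1$. So $Q$ is finitely presented. A non-trivial finite quotient of $Q$ would prevent $P$ from being dense, so $\wh Q=1$.

Suppose that the finitely generated group $H_2(Q,\Z)$ is non-zero. Then for some prime $p$ there is a non-split central extension $Q'$ of $Q$ by $\Z/p$. By goodness, $f_i$ lifts to a map $f_i':G_i'\to Q'$ on a subgroup $G_i'<G_i$ of finite index. The formula $\theta(x,y)=f_1'(x)f_2'(y)^{-1}$ defines a homomorphism $P\cap(G_1'\times G_2')\to\Z/p$. Since $\wh P=\wh G_1\times\wh G_2$, there are subgroups $G_i''<G_i'$ of finite index such that $\theta$ vanishes on $P\cap(G_1''\times G_2'')$. In particular $f_1'$ kills $N_1\cap G_1''$. But $G_1''/(N_1\cap G_1'')=Q$, so $f_1'$ induces a splitting of $Q'\to Q$, which is a contradiction.
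\end{proof}

Every subdirect product of two groups is a fibre product. So Theorem \ref{t:main}(4) follows from Theorem \ref{t:main}(3), Proposition \ref{p:PT} and (S1).

\subsection{Proof of Theorem \ref{t:main}(2)}

The genus is countable by part (3), since $D$ has only countably many finitely generated subgroups.

Let $Q_1,Q_2,\dots$ be pairwise non-isomorphic common quotients of $\D_1$ and $\D_2$, as in Theorem \ref{t:quot}(1). Let $P_k<\G_1\times\G_2$ be the fibre product of the maps $\G_i\to\D_i\to Q_k$, and put $\La_k=P_k\times\G_3\times\dots\times\G_n$. By Proposition \ref{p:PT}, $\La_k$ is in the genus of $D$. We shall recover $Q_k$ from the isomorphism type of $\La_k$ by examining centralisers, as in \cite[Lemma 8.8]{BRS}.

The group $\La_k$ is subdirect and contains $Z(D)$, so $Z(\La_k)=Z(D)$. Let $L=\La_k/Z(\La_k)<\D_1\times\dots\times\D_n$, and put $N_i=L\cap\D_i$. Then $L/\prod N_i\cong Q_k$. Each $N_i$ is a non-trivial normal subgroup of $\D_i$, because $Q_k$ is not residually finite, so $N_i$ is non-abelian.

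We claim that a non-trivial element $x\in L$ lies in $\bigcup N_i$ if and only if its centraliser contains $n-1$ non-abelian subgroups that commute with one another. If $x\in N_i$, the groups $N_j$ with $j\ne i$ will serve. If $x$ has two non-trivial coordinates, then its centraliser has cyclic image in those two factors. So each non-abelian subgroup of the centraliser has non-abelian image in one of the remaining $n-2$ factors. Given $n-1$ commuting such subgroups, we would find two commuting non-abelian subgroups in a single $\D_j$, which is impossible.

Thus $\prod N_i$, and hence $Q_k$, is determined by the isomorphism type of $\La_k$. The $\La_k$ are therefore pairwise non-isomorphic, and the proof of Theorem \ref{t:main} is complete. \qed

\subsection{Proof of Corollary \ref{c:iff}}

The `if' assertion in (a) is a case of Theorem \ref{t:main}. The one in (b) follows from Theorem \ref{t:split}, since direct factors of finitely presented groups are finitely presented.

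For the converses, let $L$ be in the genus of $\D$, and assume in case (b) that $L$ is finitely presented. In either case the hypothesis gives an embedding $L\times\D\hookrightarrow\D\times\D$ whose image is subdirect. (Even if (3) is stated without the word `subdirect', as it is in \cite{BRS}, this is automatic: finitely generated subgroups of $\D$ are closed in the profinite topology \cite{Sc}.) In each factor, the images of $L$ and $\D$ are commuting normal subgroups that together generate the factor, so one of them is trivial and the other is everything. By injectivity, each of $L$ and $\D$ has non-trivial image in some factor. So $L$ maps trivially to one factor and isomorphically onto the other. \qed

\section{Closing remarks}

One would like to know that the conclusions of Theorem \ref{t:main} hold for products of arbitrary Fuchsian groups. By Corollary \ref{c:iff} this is equivalent to the profinite rigidity of all Fuchsian groups, and we have not added to the list of those known to be rigid.

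Theorem \ref{t:quot} and Proposition \ref{p:PT} show that if $G$ is any finitely presented, residually finite, acylindrically hyperbolic group, then $G\times G$ has a proper finitely generated subgroup whose inclusion induces an isomorphism of profinite completions. This applies to every lattice in $\PSL(2,\C)$, with no computation of homology of the kind needed in \cite{BR} and \cite{NB}. Such lattices have $\btwo=0$, however, so the results of Section \ref{s:fp} do not apply to them. Corollary \ref{c:nopairs} does fail for some hyperbolic groups with $\btwo=0$, as the finitely presented fibre products of Bridson and Grunewald \cite{BG} show. We do not know whether $G\times G$ is profinitely rigid among finitely presented groups when $G$ is the fundamental group of the Weeks manifold.

\end{document}
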